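\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.15in]{geometry}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\al}{\alpha}
\newcommand{\cn}{\colon}
\newcommand{\fto}{\xrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Coker}{Coker}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Modeling Cofibers of Stable One-Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
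\keywords{stable homotopy one-type, Picard groupoid, cokernel}
\subjclass[2020]{18B40, 18M05, 18N10, 55P42, 55S45}

\begin{document}

\begin{abstract}
  Johnson and Osorno proved that Vitale's cokernel of a functor of Picard
  groupoids is a symmetric monoidal bigroupoid, that it models the stable
  cofiber, and that it recovers the Postnikov invariant of a stable one-type.
  We give a shorter and more elementary proof. The symmetric monoidal
  structure comes directly from Mac Lane's coherence theorem. The cofibration
  sequence comes from one pullback of simplicial sets, applied at each level
  of Segal's construction.
\end{abstract}

\maketitle

\section*{Introduction}

Picard groupoids are algebraic models for stable one-types, the spectra with
homotopy concentrated in degrees zero and one. The cofiber of a map between
such spectra can have homotopy in degree two, so a model for it should be a
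bicategory. Vitale \cite{Vit02} constructed a bicategorical cokernel, and
Johnson and Osorno \cite{JO12} showed that it is the desired model.

Their proof has three stages. They build a fibrant symmetric monoidal double
category and apply a theorem of Shulman \cite{Shu10} to make the cokernel
symmetric monoidal. They obtain an $E_\infty$ structure on its classifying
space from Osorno \cite{Oso12} and Gurski--Osorno \cite{GO13}, whose
construction rests on coherence for symmetric monoidal bicategories. Finally,
they extend an exact sequence of Vitale and use it to compare the cokernel
with the cofiber.

We know of no other proof of the full result, but there is closely related
work. Thomason \cite{Tho79} constructs mapping cones in the $K$-theory of
symmetric monoidal categories. Gurski--Johnson--Osorno--Stephan \cite{GJOS17}
use strictification of 2-categorical diagrams to show that $K$-theory commutes
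with suspension; this treats a functor from any permutative category to the
trivial one. Unstably, Calvo--Cegarra--Heredia \cite{CCH14} describe homotopy
fibers through a bicategorical form of Quillen's Theorem~B.

Our purpose is to give a simpler proof of the main theorem of \cite{JO12},
their Theorem~A. Its three parts appear below as Theorem~\ref{thm:sym},
Theorem~\ref{thm:cofiber} and Corollary~\ref{cor:postnikov}.

\begin{thmA}[Johnson--Osorno]
  For every functor of Picard groupoids $F\cn\sC\to\sD$, the cokernel
  $\Coker(F)$ is a bigroupoid, and the natural pseudofunctor
  $C_F\cn\sD\to\Coker(F)$ has the following properties.
  \begin{enumerate}
  \item Both $\Coker(F)$ and $C_F$ are symmetric monoidal.
  \item The sequence $B\sC\to B\sD\to B\Coker(F)$ is a cofibration sequence
    of grouplike $E_\infty$ spaces.
  \item If $F$ is the projection $\al_0\cn\sC\to\sC_0$ to the discrete
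    groupoid of isomorphism classes, this sequence is equivalent to the
    Postnikov tower of $B\sC$:
    \[\xymatrix{
      B\sC \ar[r] \ar@{=}[d] & K(\pi_0,0) \ar[r] \ar[d]^-{\simeq}
      & K(\pi_1,2) \ar[d]^-{\simeq}\\
      B\sC \ar[r]^-{B\al_0} & B\sC_0 \ar[r]^-{BC_{\al_0}} & B\Coker(\al_0).
    }\]
  \end{enumerate}
\end{thmA}

The idea is to compute the fiber of $C_F$ instead of the cofiber of $F$.
Pulling back the path fibration of the nerve of $\Coker(F)$ along $C_F$ gives
the nerve of an ordinary groupoid, visibly equivalent to $\sC$. This
computation is strictly natural in $F$. We may therefore apply Segal's
construction to $\sC$ and $\sD$ \emph{before} taking the cokernel, and we get a
fiber sequence of $E_\infty$ spaces together with its null-homotopy. For
part~(i), a 2-cell of $\Coker(F)$ is a morphism of $\sC$, so every axiom can be
checked in $\sC$.

The argument uses Mac Lane's coherence theorem, basic properties of the nerve
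of a bigroupoid, and Segal's description of connective spectra. It needs no
double categories, no coherence theorem or infinite loop space machine for
symmetric monoidal bicategories, and no algebraic exact sequence. We do not
strictify $\sC$, $\sD$ or $F$. The results of \cite{JO12} on skeletal models
and on the truncated sphere are neither used nor reproved here.

\section{Cokernels of functors between Picard groupoids}\label{sec:coker}

\begin{defn}
  A \emph{Picard groupoid} is a small symmetric monoidal groupoid
  $(\sC,\oplus,I)$ whose isomorphism classes form a group $\pi_0\sC$. We write
  $\pi_1\sC=\sC(I,I)$. A \emph{functor of Picard groupoids} is a strong
  symmetric monoidal functor.
\end{defn}

Fix such a functor $F\cn\sC\to\sD$. A \emph{word} is a formal expression in
$\oplus$, $I$, $F$ and object variables, with no variable repeated. An
isomorphism between words is \emph{structural} if it is formally built from
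the constraints of $\sC$, $\sD$ and $F$. We use coherence in this form:
\emph{between two words in the same variables there is exactly one structural
isomorphism.} For words without $F$ this is Mac Lane's theorem \cite{ML63}. In
general, use the constraints of $F$ to replace each $F(w(n_1,\dots,n_k))$ by
$w(Fn_1,\dots,Fn_k)$. By the axioms for a symmetric monoidal functor, this
turns every structural isomorphism into one built from the constraints of
$\sD$, and Mac Lane's theorem applies again. In formulas, $\cong$ denotes a
structural isomorphism.

\begin{defn}[Cokernel \cite{Vit02}]\label{defn:coker}
  The bicategory $\Coker(F)$ has the same objects as $\sD$. A 1-cell $x\to y$
  is a pair $(f,n)$ with $n\in\sC$ and $f\cn x\to y\oplus Fn$. A 2-cell
  $(f,n)\Rightarrow(f',n')$ is a morphism $\al\cn n\to n'$ with
  $(1\oplus F\al)f=f'$. We call $n$ and $\al$ the \emph{labels} of these
  cells. For $(g,m)\cn y\to z$, the composite $(g,m)\circ(f,n)$ has label
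  $m\oplus n$ and underlying morphism
  \[
  x\fto{f} y\oplus Fn\fto{g\oplus1}(z\oplus Fm)\oplus Fn
  \cong z\oplus F(m\oplus n).
  \]
  On 2-cells, vertical composition is composition in $\sC$ and horizontal
  composition is $\oplus$. A morphism $a\cn x\to y$ of $\sD$ gives a 1-cell
  \[
  \wh a=\bigl(x\fto{a}y\cong y\oplus FI,\ I\bigr),
  \]
  and the identity of $x$ is $\wh{1_x}$. The pseudofunctor $C_F$ is given by
  $x\mapsto x$ and $a\mapsto\wh a$. It is \emph{normal}, meaning that it
  preserves identities strictly. The constraint 2-cells of $\Coker(F)$ and of
  $C_F$ are labeled by structural isomorphisms.
\end{defn}

\begin{thm}\label{thm:sym}
  These data define a bigroupoid $\Coker(F)$ and a pseudofunctor $C_F$. The
  sum of $\sD$ extends to a symmetric monoidal structure on $\Coker(F)$ for
  which $C_F$ is symmetric monoidal.
\end{thm}

Here a bigroupoid is a bicategory whose 1-cells are equivalences and whose
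2-cells are invertible. The proof is in Section~\ref{sec:proof}, which is
independent of Sections~\ref{sec:fiber} and~\ref{sec:cofiber}.

To express naturality, let $\sA$ be the category whose objects are the
functors of Picard groupoids. A morphism $F\to F'$ is a pair of strict
symmetric monoidal functors $G\cn\sC\to\sC'$ and $H\cn\sD\to\sD'$ with $HF=F'G$
as monoidal functors. We call it an \emph{equivalence} if $G$ and $H$ are
equivalences of categories.

\begin{lem}\label{lem:natural}
  The cokernel is a functor from $\sA$ to bicategories and strict functors,
  and $C_F$ is natural in $F$. This functor preserves finite products and
  takes equivalences to biequivalences.
\end{lem}
\begin{proof}
  The pair $(G,H)$ acts by $x\mapsto Hx$, $(f,n)\mapsto(Hf,Gn)$ and
  $\al\mapsto G\al$. It preserves structural isomorphisms, hence everything in
  Definition~\ref{defn:coker}. Products are formed componentwise. The
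  hom-groupoid $\Coker(F)(x,y)$ is the comma category
  $x\downarrow(y\oplus F(-))$, so an equivalence $(G,H)$ induces equivalences
  of hom-groupoids. It reaches every object up to equivalence because $H$ is
  essentially surjective.
\end{proof}

\begin{rmk}
  If $G$ and $H$ are only strong monoidal and $HF$ is monoidally isomorphic to
  $F'G$, the same formulas, with the constraints inserted, give a
  pseudofunctor of cokernels. It commutes with $C_F$ and $C_{F'}$ up to the
  2-cells labeled by the constraint $I\to GI$. We will need only the strict
  case.
\end{rmk}

\section{The homotopy fiber}\label{sec:fiber}

\begin{defn}[Nerve \cite{Dus02}]
  Let $\sG$ be a bigroupoid. A $p$-simplex of $N\sG$ consists of objects
  $x_0,\dots,x_p$, 1-cells $u_{ij}\cn x_i\to x_j$ for $i<j$, and 2-cells
  $\gamma_{ijk}\cn u_{jk}\circ u_{ij}\Rightarrow u_{ik}$ for $i<j<k$. For
  $i<j<k<l$, the two resulting 2-cells
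  $(u_{kl}\circ u_{jk})\circ u_{ij}\Rightarrow u_{il}$ must agree. Faces omit a
  vertex, and degeneracies insert identities and unit constraints. The
  classifying space is $B\sG=|N\sG|$.
\end{defn}

The nerve is functorial for normal pseudofunctors, preserves products, and is
the usual nerve on groupoids. We use two standard facts: the nerve of a
bigroupoid is a Kan complex \cite{Dus02} (see also \cite[Tag 02BV]{Ker}), and
a biequivalence induces a homotopy equivalence of classifying spaces
\cite{CCG10}. The other usual nerves give equivalent classifying spaces
\cite{CCG10}.

For a Kan complex $X$ with a chosen vertex, the path space $PX$ has as
$p$-simplices the $(p+1)$-simplices of $X$ ending at that vertex. It has an
extra degeneracy, so it is contractible. Omitting the last vertex gives a Kan
fibration $PX\to X$, since a lifting problem for $\Lambda^p_k\subset\Delta^p$
is a horn $\Lambda^{p+1}_k\to X$. We take $X=N\Coker(F)$, with the vertex $I$.

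\begin{prop}\label{prop:fiber}
  There is a strictly commutative, homotopy cartesian square, natural in
  $F\in\sA$:
  \begin{equation}\label{eq:square}
    \vcenter{\xymatrix{
      N\sC \ar[r] \ar[d]_-{NF} & PN\Coker(F) \ar[d]\\
      N\sD \ar[r]^-{NC_F} & N\Coker(F).
    }}
  \end{equation}
\end{prop}
\begin{proof}
  Let $\sF$ be the groupoid of triples $(x,f,n)$ with $f\cn x\to I\oplus Fn$.
  A morphism $(x,f,n)\to(x',f',n')$ is a pair $a\cn x\to x'$, $\al\cn n\to n'$
  with $f'a=(1\oplus F\al)f$. We claim that $N\sF$ is the pullback of the path
  fibration along $NC_F$.

  A $p$-simplex of the pullback consists of a simplex $(x_i,a_{ij})$ of $N\sD$,
  1-cells $(f_i,n_i)\cn x_i\to I$, and 2-cells
  \[
  \gamma_{ij}\cn(f_j,n_j)\circ\wh{a_{ij}}\Rightarrow(f_i,n_i)\qquad(i<j),
  \]
  subject to one condition for each $i<j<k$. Any morphism
  $n_j\oplus I\to n_i$ can be written uniquely as $n_j\oplus I\cong n_j$
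  followed by $\al_{ij}^{-1}$, with $\al_{ij}\cn n_i\to n_j$. By naturality and
  coherence, $n_j\oplus I\cong n_j$ is a 2-cell
  $(f_j,n_j)\circ\wh{a_{ij}}\Rightarrow(f_ja_{ij},n_j)$. So to give
  $\gamma_{ij}$ is to give $\al_{ij}$ with
  \[
  f_ja_{ij}=(1\oplus F\al_{ij})f_i.
  \]
  The condition for $i<j<k$ compares two morphisms
  $(n_k\oplus I)\oplus I\to n_i$. They are the structural isomorphism to $n_k$
  followed by $\al_{ij}^{-1}\al_{jk}^{-1}$ and by $\al_{ik}^{-1}$,
  respectively. The condition is therefore $\al_{ik}=\al_{jk}\al_{ij}$, and we
  have exactly a $p$-simplex of $N\sF$. This bijection respects faces. It
  respects degeneracies because unit constraints correspond to $\al_{ij}=1$.
  This proves the claim.

  The projection $\sF\to\sC$ is fully faithful, since for each $\al$ there is
  exactly one $a$ with $f'a=(1\oplus F\al)f$. Hence its section
  \[
  n\mapsto(Fn,\ Fn\cong I\oplus Fn,\ n),\qquad \al\mapsto(F\al,\al)
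  \]
  is an equivalence $\sC\to\sF$. Its composite with $\sF\to\sD$ is $F$, so it
  defines the square, which is homotopy cartesian because $N\sF$ is a pullback
  along a Kan fibration. Morphisms of $\sA$ preserve all of these formulas.
\end{proof}

\begin{rmk}
  The groupoid $\sF$ is a case of the homotopy fiber bicategory of
  \cite{CCH14}. Since all cells here are invertible, the path fibration takes
  the place of their Theorem~B.
\end{rmk}

\section{Stable cofibers}\label{sec:cofiber}

As in \cite{GO13}, an \emph{$E_\infty$ space} means a special $\Gamma$-space.
This is a functor $X$ from the pointed sets $r_+=\{*,1,\dots,r\}$ to spaces (or
simplicial sets) whose Segal maps $X(r_+)\to X(1_+)^r$ are weak equivalences
for all $r\ge0$. Its underlying space is $X(1_+)$, and it is \emph{grouplike}
if the monoid $\pi_0X(1_+)$ is a group. Segal's theorem \cite{Seg74,BF78} says
that
\[
E\longmapsto\bigl(S\mapsto\Omega^\infty(S\wedge E)\bigr)
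\]
is an equivalence from the homotopy theory of connective spectra to that of
grouplike $E_\infty$ spaces. Cofibration sequences are formed in this homotopy
theory, so they correspond to cofiber sequences of spectra.

We recall Segal's construction in a form suited to strong monoidal functors.
Let $\sE=\coprod_{k\ge0}\Sigma_k$ be the permutative groupoid of finite sets.
For $S=r_+$, let $\sE^S=\sE^r$ be the groupoid of families $(k_s)_{s\in S}$ in
$\sE$ with $k_*=0$. A pointed map $\theta\cn S\to T$ gives a strict symmetric
monoidal functor $\sE^T\to\sE^S$, sending $(k_t)_t$ to $(k_{\theta s})_s$.

\begin{defn}
  Let $\sC_S$ be the groupoid of strong symmetric monoidal functors
  $\sE^S\to\sC$ and monoidal transformations, with the pointwise sum. Let
  $F_S\cn\sC_S\to\sD_S$ be composition with $F$, with the constraints of $F$
  taken pointwise.
\end{defn}

By Mac Lane's theorem, $\sE^r$ is equivalent to the free symmetric monoidal
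category on $r$ objects. Evaluation at the generators is therefore an
equivalence $\sC_S\to\sC^r$, and it preserves the symmetric monoidal structure
strictly. In particular $\sC_S$ is a Picard groupoid. Precomposition also
preserves the pointwise structure strictly, and it commutes with composition
with $F$. Thus $S\mapsto F_S$ is a functor to $\sA$, with equivalences
$F_{r_+}\to F^r$. These factor as $F_{r_+}\to(F_{1_+})^r\to F^r$, so the Segal
maps of $S\mapsto F_S$ are equivalences.

Now let $Q(F)$ be any corner of \eqref{eq:square}. By Lemma~\ref{lem:natural},
$Q$ preserves finite products and takes equivalences to weak equivalences.
Hence $S\mapsto Q(F_S)$ is an $E_\infty$ space with underlying space
$Q(F_{1_+})\simeq Q(F)$. We give $B\sC$, $B\sD$ and $B\Coker(F)$ these
structures. Proposition~\ref{prop:unique} below shows that there is no other
natural choice.

\begin{thm}\label{thm:cofiber}
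  The sequence $B\sC\to B\sD\to B\Coker(F)$ is a cofibration sequence of
  grouplike $E_\infty$ spaces.
\end{thm}
\begin{proof}
  Applying \eqref{eq:square} to $S\mapsto F_S$ gives a commutative square of
  $E_\infty$ spaces whose upper right corner is contractible. The monoids of
  components on the left are the groups $\pi_0\sC$ and $\pi_0\sD$. The monoid
  $\pi_0N\Coker(F)$ is a quotient of $\pi_0\sD$, because $C_F$ is the identity
  on objects. So all four corners are grouplike, and we have a square of
  connective spectra, which we write as
  \[\xymatrix{
    \bK\sC \ar[r] \ar[d] & 0 \ar[d]\\
    \bK\sD \ar[r] & \bK\Coker(F).
  }\]
  Let $W$ be the fiber of the bottom map. Since $\Omega^\infty$ preserves
  fibers, Proposition~\ref{prop:fiber} shows that $\bK\sC\to W$ is an
  isomorphism on $\pi_i$ for $i\ge0$. The bottom map is surjective on $\pi_0$,
  so $W$ is connective. Hence $\bK\sC\to W$ is an equivalence. A fiber sequence
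  of spectra is a cofiber sequence, and the result follows.
\end{proof}

The next result compares our $E_\infty$ structures with those obtained by other
means. It is an instance of a familiar uniqueness principle; compare
May--Thomason \cite{MT78} and Gepner--Groth--Nikolaus \cite[\S2]{GGN15}.

\begin{prop}\label{prop:unique}
  Let $Q$ be a corner of \eqref{eq:square}, and let $L$ be a functor from $\sA$
  to connective spectra with a natural equivalence $\Omega^\infty L\simeq Q$.
  Then $L(F)$ is equivalent to the spectrum of $S\mapsto Q(F_S)$, naturally in
  $F$ and in the pair $(L,Q)$.
\end{prop}
\begin{proof}
  The Segal maps of $S\mapsto L(F_S)$ are equivalences, as can be checked
  after applying $\Omega^\infty$. In particular $L(F_{0_+})\simeq0$, so the
  pointed maps $1_+\to S$ assemble to a natural map
  $S\wedge L(F_{1_+})\to L(F_S)$. Its composite with the Segal map is the
  equivalence from a finite wedge of spectra to their product. So it is an
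  equivalence, and $Q(F_S)\simeq\Omega^\infty(S\wedge L(F))$ naturally in all
  variables.
\end{proof}

Morphisms of $\sA$ strictly preserve the symmetric monoidal structures
constructed in Section~\ref{sec:proof}. Consequently, any functorial infinite
loop space machine for symmetric monoidal bicategories (see
\cite{Oso12,GO13,GJO17}), applied to $\sC\to\sD\to\Coker(F)$, returns the
spectra and maps of Theorem~\ref{thm:cofiber}.

\subsection{Postnikov invariants}

Write $\pi_i=\pi_i\sC$. Let $\sC_0$ be the group $\pi_0$, regarded as a discrete
Picard groupoid, and let $\al_0\cn\sC\to\sC_0$ be the projection.

\begin{cor}\label{cor:postnikov}
  The sequence $B\sC\to B\sC_0\to B\Coker(\al_0)$ is equivalent, as a sequence
  of grouplike $E_\infty$ spaces under $B\sC$, to the Postnikov tower
  $B\sC\to K(\pi_0,0)\to K(\pi_1,2)$.
\end{cor}
\begin{proof}
  The map $\bK\sC\to\bK\sC_0$ is an isomorphism on $\pi_0$, and its target has
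  no other homotopy. It is therefore the truncation $\bK\sC\to H\pi_0$. Since
  $B\sC$ is a one-type, the cofiber of this truncation is $\Sigma^2H\pi_1$, and
  the map from $H\pi_0$ to the cofiber is by definition the $k$-invariant.
  Theorem~\ref{thm:cofiber} identifies that map with
  $\bK\sC_0\to\bK\Coker(\al_0)$. Now apply $\Omega^\infty$.
\end{proof}

\begin{rmk}
  Taking homotopy groups in Theorem~\ref{thm:cofiber} gives a long exact
  sequence relating $\sC$, $\sD$ and $\Coker(F)$, as in \cite[\S4]{JO12}. Taking
  $\sD$ trivial gives the suspension theorem of \cite{GJOS17} in the case of
  Picard groupoids.
\end{rmk}

\section{Proof of Theorem \ref{thm:sym}}\label{sec:proof}

We label every constraint 2-cell by a structural isomorphism of $\sC$. Johnson
and Osorno use this device for the constraints of $C_F$ \cite[\S5]{JO12}; the
point here is that it handles the entire structure. The formula for the sum is
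also theirs. Similar formulas occur for the Para construction
\cite{Gav24,PS23}.

On objects, $\oplus$ is the sum of $\sD$. For $u=(f,n)\cn x\to y$ and
$u'=(f',n')\cn x'\to y'$, let $u\oplus u'$ have label $n\oplus n'$ and
underlying morphism
\[
x\oplus x'\fto{f\oplus f'}(y\oplus Fn)\oplus(y'\oplus Fn')
\cong(y\oplus y')\oplus F(n\oplus n').
\]
On 2-cells take the sum of labels. Naturality of structural isomorphisms shows
that $\circ$ and $\oplus$ are well-defined functors on hom-groupoids.

\begin{lem}\label{lem:cells}
  In each of the following cases, the structural isomorphism between the
  labels is a 2-cell:
  \begin{enumerate}
  \item\label{it:assoc} $(w\circ v)\circ u\Rightarrow w\circ(v\circ u)$,
    $\ \wh1\circ u\Rightarrow u$, and $u\circ\wh1\Rightarrow u$;
  \item\label{it:inter} $(v\oplus v')\circ(u\oplus u')\Rightarrow
    (v\circ u)\oplus(v'\circ u')$;
  \item\label{it:hat} $\wh b\circ\wh a\Rightarrow\wh{ba}$ and
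    $\wh a\oplus\wh b\Rightarrow\wh{a\oplus b}$;
  \item\label{it:nat} $\wh s\circ T(u_1,\dots,u_k)\Rightarrow
    T'(u_1,\dots,u_k)\circ\wh s$, where $s\cn T\to T'$ is an associativity,
    unit or symmetry constraint of $\sD$, or the inverse of one.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $f,g,h$ be the underlying morphisms of $u,v,w$, and similarly with primes
  and subscripts. Use naturality to move all structural isomorphisms to the
  end of each composite. The underlying morphisms of the two sides then become
  $\sigma e$ and $\sigma'e$, with $\sigma$ and $\sigma'$ structural and with
  the same morphism $e$, namely
  \begin{align*}
    &\text{(\ref{it:assoc})}\ \ ((h\oplus1)\oplus1)(g\oplus1)f\ \text{ or }\ f,
    &&\text{(\ref{it:inter})}\ \ ((g\oplus1)f)\oplus((g'\oplus1)f'),\\
    &\text{(\ref{it:hat})}\ \ ba\ \text{ or }\ a\oplus b,
    &&\text{(\ref{it:nat})}\ \ T(f_1,\dots,f_k).
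  \end{align*}
  If $\al$ is the structural isomorphism between the labels, then
  $(1\oplus F\al)\sigma=\sigma'$ by coherence.
\end{proof}

A 1-cell built from cells $\wh a$ using $\circ$ and $\oplus$ has a
\emph{value} in $\sD$, obtained by erasing the hats. By induction,
Lemma~\ref{lem:cells}(\ref{it:hat}) gives a 2-cell with structural label from
any such 1-cell with value $t$ to $\wh t$. We conclude:
\begin{itemize}
\item[$(*)$] Two such 1-cells with the same value are related by a 2-cell with
  structural label.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
  We use the definitions of symmetric monoidal bicategory and pseudofunctor in
  \cite[Chapter 2]{SP11}, and first supply the data.

  The constraints of the bicategory $\Coker(F)$ come from
  Lemma~\ref{lem:cells}(\ref{it:assoc}), and the composition constraint of
  $C_F$ from~(\ref{it:hat}). The pseudofunctor $\oplus$ has composition
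  constraint~(\ref{it:inter}) and unit constraint given by $(*)$. The monoidal
  unit is $I$. The associator, unitors and braiding have components $\wh s$,
  where $s$ is the corresponding constraint of $\sD$. Their adjoint inverses
  have components $\wh{s^{-1}}$. The pseudonaturality 2-cells of all these are
  given by~(\ref{it:nat}). The monoidal constraints
  $C_Fx\oplus C_Fy\to C_F(x\oplus y)$ and $I\to C_FI$, and their adjoint
  inverses, have identity 1-cells as components and pseudonaturality 2-cells
  given by $(*)$.

  What remains are the units and counits of these adjoint equivalences, the
  pentagonator, the three 2-unitors, the two hexagonators, the syllepsis, and
  the four modifications for $C_F$. Each compares two 1-cells built from cells
  $\wh s$ with $s$ structural. Their values agree by coherence in $\sD$, so
  $(*)$ supplies the required 2-cell.

  Next we verify the axioms. Each is an equation between parallel 2-cells, so
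  it suffices to compare labels. Naturality of the constraints with respect to
  2-cells is naturality of structural isomorphisms in $\sC$. Every other axiom
  equates two pastings of the 2-cells just specified and their inverses. This
  includes the axioms for a bicategory, pseudofunctor, transformation,
  modification and adjoint equivalence. The common source and target of the
  pastings are expressions in which each 1-cell variable occurs once. Passing
  to labels turns vertical composition into composition, turns both horizontal
  composition and sum into $\oplus$, and turns each $\wh a$ into $I$. The two
  pastings are thus labeled by structural isomorphisms between the same two
  words, and these are equal by coherence in $\sC$.

  Finally, 2-cells are invertible because $\sC$ is a groupoid. Given a 1-cell
  $(f,n)\cn x\to y$, choose $m\in\sC$ and $\varepsilon\cn m\oplus n\to I$. For
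  $g\cn y\to x\oplus Fm$, the condition that $\varepsilon$ be a 2-cell
  $(g,m)\circ(f,n)\Rightarrow\wh{1_x}$ just prescribes $g\oplus1_{Fn}$. Such a
  $g$ exists because $-\oplus Fn$ is an equivalence of $\sD$. Every 1-cell thus
  has a left inverse up to isomorphism, and so every 1-cell is an equivalence.
\end{proof}

\end{document}
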